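\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Kos{\operatorname{Kos}}
\def\TH{\operatorname{T\mathcal{H}om}}

\begin{document}

\title[A criterion for coherence]{A topological criterion for the coherence of direct images of the De Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

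\begin{abstract}
For a holomorphic map with proper critical set, we show that the direct images of the relative De Rham complex are coherent if and only if no homology of the fibers escapes to infinity. This condition is necessary for every holomorphic map. It remains sufficient for a non-proper critical set lying over a hypersurface, once poles along the hypersurface are admitted. For every map between manifolds, it implies finiteness modulo torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper identifies the topological condition behind the coherence of relative De Rham cohomology. Let $\Phi:Z\to S$ be a holomorphic map from a complex space to a complex manifold.\footnote{Spaces are Hausdorff, second countable and of finite dimension. The space $Z$ may be singular or non-reduced, and $\Phi$ need not be flat.} We write $Z_t=\Phi^{-1}(t)$. The critical set $C_\Phi$ consists of the points where $\Phi$ is not locally a projection $S\times\C^m\to S$. Let $\Delta\subset S$ be a hypersurface, \emph{possibly empty}, and let $(*\Delta)$ denote the tensor product over $\cO_S$ with the sheaf $\cO_S(*\Delta)$ of meromorphic functions with poles on $\Delta$. Set
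\[
\cH^k:=\R^k\Phi_*\Omega^\bullet_{Z/S},\qquad
\M^k:=\R^k\Phi_*\big(\Omega^\bullet_{Z/S}(*\Delta)\big).
\]

\begin{definition}
The map $\Phi$ is \emph{tame off $\Delta$} if, for all compact sets $L\subset S$ and $K\subset Z$, there is a compact set $K'\supset K$ in $Z$ such that
\[
H_*(Z_t,Z_t\cap K;\C)\longrightarrow H_*(Z_t,Z_t\cap K';\C)
\]
is zero for every $t\in L\setminus\Delta$. If $\Delta=\emptyset$, we simply call $\Phi$ \emph{tame}.
\end{definition}

\begin{main}
{\rm(1)} If the stalks of all the $\M^k$ are finitely generated over $\cO_S(*\Delta)$, then $\Phi$ is tame off $\Delta$.

{\rm(2)} If $\Phi$ is tame off $\Delta$ and the closure of $C_\Phi\setminus\Phi^{-1}(\Delta)$ is proper over $S$, then all the $\M^k$ are $\cO_S(*\Delta)$-coherent.

{\rm(3)} Let $\Phi$ be tame off $\Delta$ and let $Z\setminus\Phi^{-1}(\Delta)$ be a manifold, with no condition on $C_\Phi$. Let $\T^k\subset\cH^k$ consist of the sections whose restriction to $H^k(Z_t,\C)$ vanishes for almost every $t$. Then $\cH^k/\T^k$ is locally a submodule of a free $\cO_S$-module of finite rank. In particular, its stalks are finitely generated.
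\end{main}

Parts (1) and (2) with $\Delta=\emptyset$ give the following criterion.

\begin{cor}\label{cor1}
Suppose that $C_\Phi$ is proper over $S$. Then the direct images $\R^k\Phi_*\Omega^\bullet_{Z/S}$ are $\cO_S$-coherent for all $k$ if and only if $\Phi$ is tame.
\end{cor}

Kyoji Saito \cite{Sa} proved this coherence for a flat map between manifolds, given an open set $Z'\subset Z$ with smooth boundary such that i) $C_\Phi\subset Z'$, ii) $\bar Z'$ is proper over $S$, iii) $Z$ weakly retracts by a fiberwise deformation into $Z'$, and iv) the fibers meet $\partial Z'$ transversally. His theorem extends those of Brieskorn \cite{Br} and Greuel \cite{Gr} on isolated singularities. Conditions i) and ii) make $C_\Phi$ proper. Conditions ii) and iii) imply tameness: if $\psi$ is a homotopy over $S$ from the identity of $Z$ to a map into $Z'$, take $K'=\psi(K\times[0,1])\cup(\bar Z'\cap\Phi^{-1}L)$. So Corollary \ref{cor1} contains Saito's theorem. It removes flatness and the smoothness of $Z$, and it replaces the boundary conditions by a necessary and sufficient one.

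The other coherence theorems known to us also start from a good boundary. Buchweitz--Greuel \cite{BG}, van Straten \cite{vS} and Garay \cite{Ga} ask that the cohomology sheaves of the complex be constant in a direction transversal to the boundary. Houzel--Schapira \cite{HS} and Schapira--Schneiders \cite{SS} ask that the boundary be non-characteristic. For $\Delta=\emptyset$, Sard's theorem supplies transversal boundaries locally on $S$, so that case of (2) is close to these works. For $\Delta\ne\emptyset$ the critical set may run to infinity, and our proof uses no transversality over $\Delta$. We know of no earlier converse such as (1).

For a germ of a function with non-isolated singularities, Hamm \cite{Ha} proved coherence modulo torsion. Barlet--Saito \cite{BS} refined this and exhibited torsion which is not finitely generated. Part (3) extends Hamm's finiteness to a base of any dimension, and it shows what conditions ii) and iii) give by themselves. Its local form is the following.

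\begin{cor}\label{cor2}
Let $\Phi:(\C^N,0)\to(\C^n,0)$ be a germ whose critical values lie in a hypersurface $\Delta$. Suppose that, for all small $0<\varepsilon'<\varepsilon$, the fibers $Z_t$ with $t\notin\Delta$ close enough to $0$ are transversal to all spheres with radius in $[\varepsilon',\varepsilon]$. Then $H^k(\Omega^\bullet_{Z/S,0})$ is finitely generated over $\cO_{S,0}$ modulo torsion. Its rank is the $k$-th Betti number of the Milnor fiber.
\end{cor}

The transversality here follows from Thom's condition $a_\Phi$, and both hypotheses hold automatically for $n=1$.

\medskip
The proof takes five steps.

\smallskip\noindent
{\bf Step 1.} We represent the direct image by a \v Cech complex, and show that exactness of such a complex is inherited by its null sequences.

\smallskip\noindent
{\bf Step 2.} If $\Phi$ is not tame, we construct a null sequence of cocycles whose periods grow too fast. This proves (1).

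\smallskip\noindent
{\bf Step 3.} We show that the Gauss--Manin system of any tame map between manifolds is regular holonomic. The tool is Kashiwara's tempered cohomology.

\smallskip\noindent
{\bf Step 4.} The Gauss--Manin complex differs from the relative De Rham complex by countably many coherent sheaves on $C_\Phi$. Hence $\M^k$ is countably generated, and Step 1 forces it to be finitely generated. This proves (2).

\smallskip\noindent
{\bf Step 5.} We bound the periods of holomorphic classes, which proves (3) and Corollary \ref{cor2}. We close with two counterexamples.

\begin{remark}
(i) Without a hypothesis on $C_\Phi$, no topological criterion for $\cO_S$-coherence exists. Example \ref{ex1} gives two flat tame maps of manifolds, homeomorphic over $S$, of which only one has coherent direct images. We do not characterize $\cO_S$-coherence in that generality, and we do not recover the analytic sufficient conditions of \cite{HS,vS} for non-proper $C_\Phi$.

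(ii) The quotient in (3) need not be coherent when $\dim S=2$ (Example \ref{ex2}). In that example $Z$ is singular over $\Delta$. We do not know whether this can happen when all of $Z$ is smooth.
\end{remark}

\noindent
{\it Notation.} Homology has complex coefficients. All statements are local on $S$. We work in a chart with coordinates $z_1,\dots,z_n$ in which $\Delta=\{h=0\}$, where $h=1$ if $\Delta$ is empty. For closed polydiscs, $L'\Subset L$ means that $L'$ lies in the interior of $L$.

\section{Step 1: \v Cech complexes and null sequences}

\noindent{\bf A) The \v Cech complex.}
Fix locally finite coverings $(K_a)_{a\ge1}$ and $(\hat K_a)_{a\ge1}$ of $Z$, with $K_a$ in the interior of $\hat K_a$. We take each member to be the inverse image of a closed polydisc under a closed embedding of an open subset of $Z$ into a larger open polydisc. For a non-empty finite set $\alpha$ of indices, put $K_\alpha=\bigcap_{a\in\alpha}K_a$. For a closed polydisc $L\subset S$, let $(E(L),\delta)$ be the total \v Cech--De Rham complex
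\begin{equation}\label{cech}
E^k(L):=\prod_\alpha\Gamma\big(K_\alpha\cap\Phi^{-1}L,\ \Omega_{Z/S}^{k+1-\#\alpha}\big)[1/h].
\end{equation}
The sets $K_\alpha\cap\Phi^{-1}L$ are Stein compacts, and cohomology on a compact set commutes with inductive limits. By Cartan's Theorem B and Leray's theorem for locally finite closed coverings, $E(L)$ computes $\HH^*(\Phi^{-1}L,\Omega^\bullet_{Z/S}(*\Delta))$.

Put $K^{(m)}=K_1\cup\dots\cup K_m$. Let $E_{\le m}(L)$ be the quotient complex formed by the finitely many factors with $\alpha\subset\{1,\dots,m\}$, and let $E_{>m}(L)$ be the kernel of the projection. This kernel computes the hypercohomology of the pair $(\Phi^{-1}L,\Phi^{-1}L\cap K^{(m)})$.

Finally, put $E_L:=\varinjlim_{L'\Supset L}E(L')$, where $L$ is allowed to be a point. Then
\begin{equation}\label{EL}
H^k(E_L)=\HH^k\big(L,\R\Phi_*(\Omega^\bullet_{Z/S}(*\Delta))\big),\qquad H^k(E_{\{t\}})=\M^k_t.
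\end{equation}

\medskip\noindent{\bf B) Lifting of null sequences.}
A \emph{Silva space} is the inductive limit of a sequence of Banach spaces with compact injective transition maps. Such a space is Hausdorff, and each null sequence in it is a null sequence in one of the Banach spaces. It contains a sequence of compact absolutely convex sets such that every bounded set lies in one of them. Countable direct sums of Silva spaces, and countable inductive limits with injective transition maps, are again Silva spaces.

The sections of a coherent sheaf $\F$ on a compact set form a Silva space (see \cite{BSt}). So does their localization by $h$, since we may first divide $\F$ by its $h$-power torsion. Hence \eqref{cech} is a complex of the following kind of spaces, with continuous differential.

\begin{definition}
A \emph{P-space} is a countable product of Silva spaces. Let $E=\varinjlim E_\nu$ be the limit of a sequence of complexes of P-spaces, all maps being continuous. We set $c_0(E):=\varinjlim c_0(E_\nu)$, where $c_0(E_\nu)$ is the complex of null sequences in $E_\nu$.
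\end{definition}

The next lemma is a form of De Wilde's lifting theorem for webbed spaces \cite{DW}. We include the proof.

\begin{lem}\label{lift}
If $H^k(E)=0$, then $H^k(c_0(E))=0$.
\end{lem}

\begin{proof}
Let $(x_j)$ be a null sequence of cocycles in $E^k_\nu$. It is a null sequence in a countable product of Banach spaces. So there are numbers $\lambda_j\to\infty$ such that $(\lambda_jx_j)$ is bounded there. The continuous map $u:\ell^1\to E^k_\nu$ with $u(e_j)=\lambda_jx_j$ takes values in the cocycles, and $x_j=u(b_j)$ with $b_j=e_j/\lambda_j\to0$.

Each $u(b)$ becomes a coboundary in some $E_{\nu'}$. By Baire's theorem we may increase $\nu$ so that $u^{-1}(\delta G)$ is non-meager, where $G=E_\nu^{k-1}=\prod_{a\ge1}G_a$. Choose successively compact absolutely convex sets $D_a\subset G_a$ such that, for
\[
W_m:=\{g\in G\mid g_a\in D_a\ \text{for}\ a\le m\},
\]
the set $u^{-1}(\delta W_m)$ is non-meager. This set is absolutely convex, so its closure contains a closed ball about $0$ of some radius $r_m\in(0,1]$.

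Let $\|b\|\le2^{-m}r_m$. By successive approximation, we find $b^{(i)}\in\ell^1$ and $g^{(i)}\in2^{-i}W_i$ for $i\ge m$ such that
\[
\delta g^{(i)}=u(b^{(i)}),\qquad \|b-b^{(m)}-\dots-b^{(i)}\|\le2^{-i-1}r_{i+1}.
\]
The series $g=\sum g^{(i)}$ converges in every factor $G_a$, because $g^{(i)}_a\in2^{-i}D_a$ for $i\ge a$. We have $\delta g=u(b)$ and $g\in2^{1-m}W_m$.

Since $b_j\to0$, for large $j$ we obtain $g_j\in2^{1-m_j}W_{m_j}$ with $\delta g_j=x_j$ and $m_j\to\infty$. The remaining $x_j$ are lifted by scaling. Then $(g_j)$ is a null sequence.
\end{proof}

\section{Step 2: Coherence implies tameness}

\noindent{\bf A) Periods on arbitrary fibers.}
Let $t\in L\setminus\Delta$. Let $T(t)$ be the total complex of the \v Cech double complex whose $\alpha$-th summand consists of the finite subanalytic chains in $K_\alpha\cap Z_t$. Let $T_{\le m}(t)$ be the subcomplex given by the $\alpha\subset\{1,\dots,m\}$. A triangulation compatible with the $K_a$ shows that $T(t)/T_{\le m}(t)$ computes $H_*(Z_t,Z_t\cap K^{(m)})$.

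Compact subanalytic chains have finite volume and satisfy Stokes' formula. So integration makes each $\gamma\in T_k(t)$ a continuous linear form on $E^k(L)$, with
\begin{equation}\label{stokes}
\gamma(\delta x)=(\partial\gamma)(x),\qquad \gamma(gx)=g(t)\gamma(x)\quad(g\in\cO(L)).
\end{equation}

For a complex $E$ of $\cO(L)$-modules, let $\Kos_t(E)$ be its total Koszul complex with respect to the $z_i-z_i(t)$. An element $\beta$ of degree $k$ has components $\beta^a\in\wedge^a\C^n\otimes E^{k+a}$ for $0\le a\le n$. The following lemma adapts the splitting argument of Bloom--Herrera \cite{BH}.

\begin{lem}\label{BH}
Suppose that $\gamma$ represents a non-zero class in $H_k(Z_t,Z_t\cap K^{(j)})$. Then $\Kos_t(E_{>j}(L))$ has a cocycle $\beta$ of degree $k$ with $\gamma(\beta^0)=1$.
\end{lem}

\begin{proof}
Let $\mathcal S^\bullet$ be the complex of sheaves of subanalytic cochains on $Z_t$, which resolves $\C_{Z_t}$. Consider
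\[
\Kos_t(\Phi^{-1}\cO_S)\longrightarrow\Kos_t(\Omega^\bullet_{Z/S}(*\Delta))\longrightarrow\mathcal S^\bullet,
\]
where the second arrow integrates the component $\beta^0$. The first complex also resolves $\C_{Z_t}$, and the composite is a quasi-isomorphism. Hence the second arrow is surjective on the hypercohomology of the pair $(\Phi^{-1}L,\Phi^{-1}L\cap K^{(j)})$. That is, $H^k(\Kos_tE_{>j}(L))\to H^k(Z_t,Z_t\cap K^{(j)})$ is onto.
\end{proof}

\noindent{\bf B) Proof of (1).}
Assume that the stalks are finitely generated and that $\Phi$ is not tame off $\Delta$. Every compact subset of $Z$ lies in some $K^{(m)}$. After passing to a subsequence, we therefore obtain integers $k,m$, points $t_j\notin\Delta$ converging to some $t_0\in S$, and chains $\gamma_j\in T_k(t_j)$ for $j\ge m$, such that
\[
\partial\gamma_j\in T_{\le m}(t_j),\qquad 0\ne[\gamma_j]\in H_k(Z_{t_j},Z_{t_j}\cap K^{(j)}).
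\]

The ring $\cO_{S,t_0}[1/h]$ is noetherian. By \eqref{EL}, the truncation $\tau_{\le k+n+1}E_{\{t_0\}}$ has a resolution by finite free modules in degrees at most $k+n+1$. Let $P$ be its part in degrees at least $k$, with the morphism $u:P\to E_{\{t_0\}}$. The cone $C$ of $u$, with $C^i=E^i_{\{t_0\}}\oplus P^{i+1}$, is exact in degrees $k,\dots,k+n$.

The complex $P$ and the map $u$ are defined over $\cO(L)[1/h]$ for a small polydisc $L$ centered at $t_0$. We may assume that all $t_j$ lie in $L$. Thus $C$ is the limit of complexes of P-spaces $C(L_\nu)$, where the polydiscs $L_\nu\subset L$ shrink to $t_0$. By Lemma \ref{lift}, $c_0(C)$ is exact in degrees $k,\dots,k+n$. The $n$ commuting operators
\[
(x_j)_j\longmapsto\big((z_i-z_i(t_j))x_j\big)_j
\]
act on $c_0(C)$. Their total Koszul complex is then exact in degree $k$.

By Lemma \ref{BH}, choose cocycles $\beta_j\in\Kos_{t_j}(E_{>j}(L))$ with $\gamma_j(\beta_j^0)=1$. In each factor of \eqref{cech}, only finitely many $\beta_j$ have a non-zero component. Hence $(\lambda_j\beta_j)$ is a null sequence for \emph{every} sequence of scalars $\lambda_j$, and it is a coboundary in the Koszul complex of $c_0(C)$. In particular, for some $\nu$,
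\[
\lambda_j\beta^0_j=\delta\eta_j+u(p_j)+\sum_i(z_i-z_i(t_j))\xi_{j,i}\qquad\text{in }E^k(L_\nu),
\]
with null sequences $(\eta_j)$ in $E^{k-1}(L_\nu)$ and $(p_j)$ in $P^k(L_\nu)$. For large $j$ we have $t_j\in L_\nu$, and \eqref{stokes} gives
\begin{equation}\label{lambda}
\lambda_j=\ell_j(\eta_j,p_j),\qquad\text{where}\quad \ell_j(\eta,p):=(\partial\gamma_j)(\eta)+\gamma_j(u(p)).
\end{equation}

Since $\partial\gamma_j\in T_{\le m}(t_j)$, the form $\ell_j$ is a continuous form on the Silva space $V_\nu:=E^{k-1}_{\le m}(L_\nu)\oplus P^k(L_\nu)$ whenever $t_j\in L_\nu$. It does not depend on the scalars $\lambda_j$. Choose a sequence of bounded sets $D_i\subset V_{\nu(i)}$ such that each bounded set of each $V_\nu$ lies in some $D_i$ with $\nu(i)=\nu$. Now take $\lambda_j$ larger than $\sup_{D_i}|\ell_j|$ for all $i\le j$ with $t_j\in L_{\nu(i)}$. The image of $(\eta_j,p_j)_j$ in $V_\nu$ lies in a single $D_i$, so \eqref{lambda} fails for large $j$. This contradiction proves (1). \qed

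\section{Step 3: The Gauss--Manin system of a tame map}

In this section $Z$ is a manifold of pure dimension $N$ and $\Phi$ is tame off $\Delta$. Nothing is assumed about $C_\Phi$. Components of $Z$ mapped into $\Delta$ play no role and are discarded.

Choose a proper real analytic function $\rho:Z\to[0,\infty)$, which exists by Grauert's embedding theorem. Then replace $S$ by a relatively compact open polydisc, and $Z$ by its inverse image. A \emph{radius} means a regular value of $\rho$. Put $B_r=\{\rho<r\}$ and $\bar B_r=\{\rho\le r\}$. Each $\bar B_r$ is proper over $S$. By tameness, for each radius $r$ there is a radius $r^+>r$ such that
\begin{equation}\label{tame}
H_*(Z_t,Z_t\cap\bar B_r)\to H_*(Z_t,Z_t\cap\bar B_{r^+})\quad\text{is zero for all }t\in S\setminus\Delta.
\end{equation}
Set $X=Z\setminus\Phi^{-1}(\Delta)$ and
\[
F:=\R\Phi_!\C_X,\qquad F_r:=\R\Phi_!\C_{X\cap B_r},\qquad J_r:=\R\Phi_!\C_{X\setminus B_r}.
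\]
The $F_r$ are $\R$-constructible. We have distinguished triangles $F_r\xrightarrow{\pi_r}F\to J_r\to$, compatible with increasing $r$.

\medskip\noindent{\bf A) Stabilization.}

\begin{lem}\label{stable}
There are a radius $r_0$ and a morphism $\sigma:F\to F_{r_0}$ with the following properties, where $\sigma_r:F\to F_r$ denotes the induced morphism for $r\ge r_0$.

{\rm i)} $\pi_r\sigma_r=\mathrm{id}$.

{\rm ii)} For each $r\ge r_0$ and all large $r'$, the transition morphism $F_r\to F_{r'}$ equals $\sigma_{r'}\pi_r$.
\end{lem}

\begin{proof}
We use the following standard fact twice. Consider $2N+1$ composable morphisms between complexes with cohomology in degrees $0,\dots,2N$. If each is zero on cohomology sheaves, then their composite is zero in the derived category.

For $t\notin\Delta$, write $H(s,r)=H_*(Z_t\cap\bar B_s,Z_t\cap\bar B_r)$, allowing $s=\infty$. If $r^+<s<\infty$, then $H(s,r)\to H(s^+,r^+)$ is zero. Indeed, by \eqref{tame} the image of a class in $H(s,r^+)$ dies in $H(\infty,r^+)$. So it is the boundary of a class in $H(\infty,s)$, and that class dies in $H(\infty,s^+)$.

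Let $r'$ be obtained from $r$ by applying the operation $+$ exactly $2N+1$ times. For $s>r'$, define $s'$ in the same way. The stalk cohomology of $\R\Phi_!\C_{\{r<\rho\le s\}}$ at $t$ is dual to $H(s,r)$. Hence
\[
\R\Phi_!\C_{\{r'<\rho\le s'\}}\longrightarrow\R\Phi_!\C_{\{r<\rho\le s\}}
\]
is zero over $S\setminus\Delta$. Since $Z$ is an oriented manifold and the supports are proper over $S$, its Verdier dual is, up to a shift,
\[
\R\Phi_!\C_{\{r\le\rho<s\}}\longrightarrow\R\Phi_!\C_{\{r'\le\rho<s'\}}.
\]
Letting $s\to\infty$, we see that $J_r\to J_{r'}$ is zero on cohomology sheaves. By iteration, for each $r$ the morphism $J_r\to J_{r''}$ is zero for all large $r''$.

In particular $F\to J_{r_0}$ is zero for some $r_0$. This gives $\sigma$ satisfying i). The endomorphism $\mathrm{id}-\sigma_r\pi_r$ of $F_r$ is killed by $\pi_r$, so it factors through $J_r[-1]$. It is therefore killed by $F_r\to F_{r''}$, which is ii).
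\end{proof}

\noindent{\bf B) Constructibility.}

\begin{lem}\label{constr}
The complex $F$ is $\C$-constructible.
\end{lem}

\begin{proof}
Let $\Lambda_X\subset T^*Z$ be the microsupport of $\C_X$. It is a closed $\C^\times$-conic analytic Lagrangian set containing the zero section. Fix a radius $r_1>r_0$ and put
\[
\Lambda:=\{(t,\tau)\in T^*S\mid\Phi^*_x\tau\in\Lambda_X\ \text{for some}\ x\in Z_t\cap\bar B_{r_1}\}.
\]
This set is $\C^\times$-conic. It is closed, subanalytic and isotropic, because $\bar B_{r_1}$ is proper over $S$ \cite[Prop.~8.3.11]{KS1}. A bounded complex with finite-dimensional stalks whose microsupport lies in such a set is $\C$-constructible \cite[Thm.~8.5.5]{KS1}. By Lemma \ref{stable}, $F$ is a direct summand of every $F_r$ with $r\ge r_0$. So, given $(t,\tau)\notin\Lambda$, it suffices to find a radius $r\in(r_0,r_1)$ with $(t,\tau)\notin SS(F_r)$.

Consider the subanalytic sets
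\begin{align*}
A_1&=\{x\in Z\mid d\rho_x\in\Lambda_X\},\\
A_2&=\{(x,\lambda)\in(Z_t\cap\bar B_{r_1})\times\R\mid\Phi^*_x\tau+\lambda\,d\rho_x\in\Lambda_X\}.
\end{align*}
We have $\lambda\ne0$ on $A_2$. The canonical one-form vanishes along arcs in $\Lambda_X$, and $\Phi$ is constant on $Z_t$. Hence $\rho$ is constant along every analytic arc in $A_1$ or $A_2$, and it takes only countably many values on these sets. Choose $r\in(r_0,r_1)$ different from all these values.

The condition on $A_1$ shows that $r$ is a radius and that $SS(\C_{X\cap B_r})\subset\Lambda_X+SS(\C_{B_r})$ \cite[Prop.~5.4.14]{KS1}. Together with $(t,\tau)\notin\Lambda$, the condition on $A_2$ shows that no $\Phi^*_x\tau$ with $x\in Z_t$ lies in this sum. The estimate for proper direct images \cite[Prop.~5.4.4]{KS1} gives $(t,\tau)\notin SS(F_r)$.
\end{proof}

\noindent{\bf C) Tempered cohomology.}
We use the following results of Kashiwara \cite{Ka}; see also \cite[\S5]{KS2}. On a complex manifold $M$ there is a contravariant triangulated functor $\TH(\cdot,\cO_M)$ from $\R$-constructible complexes to $D^b(\D_M)$. It commutes with restriction to open sets and has the following properties.

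\smallskip
(K1) Let $j$ be the inclusion of the complement of a hypersurface $Y$, and let $V$ be a local system of finite rank on this complement. Then $\TH(j_!V,\cO_M)$ is Deligne's regular meromorphic extension of $\mathcal Hom(V,\cO)$. For $V=\C$ it is $\cO_M(*Y)$.

(K2) If $G$ is $\C$-constructible, then $\TH(G,\cO_M)$ has regular holonomic cohomology.

(K3) If $G$ is $\R$-constructible on $Z$ with support proper over $S$, then, functorially in $G$,
\[
\R\Phi_*\big(\D_{S\leftarrow Z}\otimes^{\mathbb L}_{\D_Z}\TH(G,\cO_Z)\big)[N]\simeq\TH(\R\Phi_!G,\cO_S)[n].
\]

The \emph{Gauss--Manin complex} is $\G:=\D_{S\leftarrow Z}\otimes^{\mathbb L}_{\D_Z}\cO_Z(*\Delta)[-N]$.

\begin{prop}\label{GM}
There is an isomorphism $\R\Phi_*\G\simeq\TH(F,\cO_S)[n-2N]$ in $D^b(\D_S)$. In particular, the $\R^i\Phi_*\G$ are regular holonomic. For $r>r_0$, the restriction $\R^i\Phi_*\G\to\R^i(\Phi|_{B_r})_*\G$ is injective.
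\end{prop}

\begin{proof}
Put $\G_r:=\D_{S\leftarrow Z}\otimes^{\mathbb L}_{\D_Z}\TH(\C_{X\cap B_r},\cO_Z)[-N]$. By (K1) we have compatible morphisms $\G\to\G_{r'}\to\G_r$ for $r<r'$. They are isomorphisms on $B_r$, and $\G_r$ is supported in $\bar B_r$. Using (K3), define
\[
\kappa:\ \R\Phi_*\G\to\R\Phi_*\G_{r_0}\simeq\TH(F_{r_0},\cO_S)[n-2N]\xrightarrow{\sigma^*}\TH(F,\cO_S)[n-2N].
\]

Let $U\subset S$ be open. The restriction maps
\[
\HH^i(\Phi^{-1}U,\G_{r'})\to\HH^i(\Phi^{-1}U\cap B_{r'},\G)\to\HH^i(\Phi^{-1}U,\G_r)\to\HH^i(\Phi^{-1}U\cap B_r,\G)
\]
show that the two projective systems appearing here are isomorphic as pro-objects. By (K3) and Lemma \ref{stable}, $\sigma^*$ identifies them with the constant system $\HH^{i+n-2N}(U,\TH(F,\cO_S))$. So they satisfy the Mittag-Leffler condition in every degree, and
\[
\HH^i(\Phi^{-1}U,\G)=\varprojlim_r\HH^i(\Phi^{-1}U\cap B_r,\G).
\]
Thus $\kappa$ is bijective on $\HH^i(U,\cdot)$ for all $U$ and $i$, and it is an isomorphism. Regular holonomicity follows from Lemma \ref{constr} and (K2). The last assertion holds because $\kappa$ factors through $\R(\Phi|_{B_r})_*\G$.
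\end{proof}

\section{Step 4: From countable generation to coherence}

We prove (2). Let $C'$ be the closure of $C_\Phi\setminus\Phi^{-1}(\Delta)$. By hypothesis it is proper over $S$.

\begin{fact}\label{grauert}
Let $\F$ be a coherent $\cO_Z$-module supported in $C_\Phi$. Then $\F(*\Delta)$ is supported in $C'$, and each $\R^q\Phi_*(\F(*\Delta))$ is the localization of a coherent $\cO_S$-module.
\end{fact}

Indeed, the quotient $\F'$ of $\F$ by its $h$-power torsion is coherent and supported in $C'$, and $\F(*\Delta)=\F'(*\Delta)$. Proper direct images commute with inductive limits, so Grauert's theorem for $\F'$ gives the assertion.

\medskip\noindent{\bf A) Reduction to manifolds.}
Let $\varpi:\tilde Z\to Z$ be a proper resolution of $Z_{\rm red}$ which is an isomorphism over the smooth locus of $Z$, and hence over $Z\setminus C_\Phi$. For each $p$, the cone of $\Omega^p_{Z/S}\to\R\varpi_*\Omega^p_{\tilde Z/S}$ has coherent cohomology supported in $C_\Phi$. Only finitely many $p$ contribute to a given degree. Coherent $\cO_S(*\Delta)$-modules are stable under kernels, cokernels and extensions. By Fact \ref{grauert}, it is therefore enough to prove (2) for $\Phi\varpi$.

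The critical set of $\Phi\varpi$ lies in $\varpi^{-1}C_\Phi$, so it satisfies the properness hypothesis. In Definition 1 we may take $K$ to be a neighborhood of $C'\cap\Phi^{-1}L$. Excision then shows that $\Phi\varpi$ is tame off $\Delta$. Treating each dimension separately, we may now assume the setting of Step 3.

\medskip\noindent{\bf B) Modules of countable type.}
Let $L\subset S$ be a closed polydisc. The ring $\cO(L)$ is noetherian \cite{Fr}. By Theorems A and B, the functor $M\mapsto\widetilde M:=M\otimes_{\cO(L)}\cO_S|_L$ is exact, and
\begin{equation}\label{AB}
\Gamma(L,\widetilde M)=M,\qquad H^i(L,\widetilde M)=0\quad(i>0).
\end{equation}
This holds first for finitely generated $M$, and then for all $M$ by inductive limits.

We say that an $\cO_S$-module is of \emph{countable type} on $L$ if its restriction is $\widetilde M$ with $M$ countably generated. By \eqref{AB} and noetherianity, this class is stable under kernels, cokernels, extensions and inductive limits of sequences. It contains the coherent $\cO_S$-modules and their localizations. It also contains every $\D_S$-module with a good filtration near $L$.

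Fix a point of $S$ and a small closed polydisc $L$ centered at it. By Proposition \ref{GM}, the $\R^i\Phi_*\G$ are of countable type on $L$.

\medskip\noindent{\bf C) Comparison with the Gauss--Manin complex.}

\begin{lem}\label{countable}
Every $\M^k$ is of countable type on $L$.
\end{lem}

\begin{proof}
Identify left and right $\D_S$-modules by means of the coordinates. Then $\G$ is represented by the usual complex
\[
\G^i=\Omega^i_Z(*\Delta)\otimes_{\Phi^{-1}\cO_S}\Phi^{-1}\D_S,\qquad
\omega\otimes D\mapsto d\omega\otimes D+\sum_{a=1}^n d\Phi_a\wedge\omega\otimes\partial_aD,
\]
on which $\cO_S$ acts by right multiplication. There is an $\cO_S$-linear morphism
\begin{equation}\label{iota}
\iota:\Omega^{\bullet-n}_{Z/S}(*\Delta)\longrightarrow\G^\bullet,\qquad
\omega\longmapsto\omega\wedge d\Phi_1\wedge\dots\wedge d\Phi_n\otimes1.
\end{equation}
We filter both complexes by $p\in\mathbb Z$. In degree $i$, the $p$-th step of $\G$ consists of the terms with $D$ of order at most $p+i$. The $p$-th step of the source is everything if $p+i\ge0$, and zero otherwise. The cone $Q$ of $\iota$ thus becomes an increasing union of subcomplexes $Q_p$, which vanish for $p\ll0$.

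Each $Q_p/Q_{p-1}$ is the localization of a bounded complex of coherent $\cO_Z$-modules with $\cO_Z$-linear differential, and $\cO_S$ acts on it through $\Phi$. The graded complex of $\G$ is $\Omega^\bullet_Z(*\Delta)[\xi_1,\dots,\xi_n]$ with differential $\sum\xi_a\,d\Phi_a\wedge$. Outside $C_\Phi$, the $d\Phi_a$ are part of a basis of $\Omega^1_Z$. There the graded complex is locally the tensor product of the relative forms with the Koszul complex of the regular sequence $\xi_1,\dots,\xi_n$. Hence $\operatorname{gr}\iota$ is a quasi-isomorphism outside $C_\Phi$, even before localization.

By Fact \ref{grauert} and induction on $p$, the cohomology of $Q_p$ is supported in $C'$, and the $\R^i\Phi_*Q_p$ are of countable type. Since $C'$ is proper over $S$, we have $\R^i\Phi_*Q=\varinjlim\R^i\Phi_*Q_p$, which is again of countable type. The exact sequence
\[
\R^{k+n-1}\Phi_*\G\to\R^{k+n-1}\Phi_*Q\to\M^k\to\R^{k+n}\Phi_*\G\to\R^{k+n}\Phi_*Q
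\]
finishes the proof.
\end{proof}

\noindent{\bf D) Finite generation.}
Choose concentric polydiscs $L'\Subset L_1\Subset L$. By Lemma \ref{countable}, \eqref{EL} and \eqref{AB}, the module $H^k(E_L)=\Gamma(L,\M^k)$ has countably many generators. Their restrictions generate $M':=H^k(E_{L'})=\Gamma(L',\M^k)$ over $\cO(L')$, and $\M^k|_{L'}=\widetilde{M'}$.

Represent the generators by cocycles for the larger covering $(\hat K_a)$ over $L$, and restrict these to cocycles $c_1,c_2,\ldots\in E^k(L_1)$. For each $\alpha$ there is then an open neighborhood $W_\alpha$ of $K_\alpha\cap\Phi^{-1}L_1$, independent of $i$, on which the $\alpha$-component of $h^ec_i$ is holomorphic for $e$ large (depending on $i$ and $\alpha$).

Enumerate the $\alpha$, and fix metrics on the Fr\'echet spaces of relative forms on the $W_\alpha$. Choose $e_i$ and $\varepsilon_i\ne0$ such that the first $i$ components of $\varepsilon_ih^{e_i}c_i$ are holomorphic on the $W_\alpha$ and within distance $1/i$ of zero. Replace $c_i$ by $\varepsilon_ih^{e_i}c_i$. Now $(c_i)$ is a null sequence in $E^k(L_1)$, and its classes generate $M'$ over $A:=\cO(L')[1/h]$.

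The three-term complex
\[
E^{k-1}_{L'}\oplus\bigoplus_{i\ge1}A\longrightarrow E^k_{L'}\xrightarrow{\ \delta\ }E^{k+1}_{L'},\qquad
(\eta,(a_i))\longmapsto\delta\eta+\sum a_ic_i,
\]
is exact in the middle. It is the limit of the analogous complexes of P-spaces over polydiscs $L''$ with $L'\Subset L''\subset L_1$. By Lemma \ref{lift}, the null sequence $(c_j)$ lifts to a null sequence over one such $L''$. A null sequence in the locally convex direct sum $\bigoplus_i\cO(L'')[1/h]$ lies in a finite subsum. Hence finitely many of the classes $[c_i]$ generate all the others over $A$.

So $M'=M_0[1/h]$ for a finitely generated $\cO(L')$-module $M_0$. Then $\M^k=\widetilde{M_0}(*\Delta)$ is coherent on the interior of $L'$. This proves (2). \qed

\section{Step 5: Periods and torsion}

\noindent{\bf A) Proof of (3).}
A resolution of $Z$ may be chosen to be an isomorphism over $S\setminus\Delta$. It preserves tameness off $\Delta$, and pull-back is injective on $\cH^k/\T^k$. So we may assume the setting of Step 3. By Lemma \ref{constr}, we may shrink $S$ and enlarge $\Delta$ so that $F$ has locally constant cohomology on $S\setminus\Delta$. By Proposition \ref{GM} and (K1),
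\[
\N^k:=\R^{k+n}\Phi_*\G
\]
is then a regular meromorphic connection with poles on $\Delta$. The morphism \eqref{iota} needs no hypothesis on $C_\Phi$, and it induces $\theta:\cH^k\to\N^k$.

For a radius $r>r_0$, let $\Sigma_r$ be the union of $\Delta$, of $\Phi(C_\Phi\cap\bar B_r)$, and of the critical values of $\Phi|_{\{\rho=r\}}$. It is closed, subanalytic and of measure zero. Over $S\setminus\Sigma_r$, the map $\bar B_r\to S$ is a smooth fiber bundle and $\iota$ is a quasi-isomorphism on $B_r$. There $\R^{k+n}(\Phi|_{B_r})_*\G$ is the bundle with fibers $H^k(Z_t\cap B_r)$ and the Gauss--Manin connection. By Proposition \ref{GM}, $\N^k$ is a flat subbundle of it. The section $\theta(c)$ is $t\mapsto c|_{Z_t\cap B_r}$.

Let $r$ run through a sequence tending to infinity. Since $H^k(Z_t)=\varprojlim H^k(Z_t\cap B_r)$, and since a section of $\N^k$ vanishing on a dense open set is zero, we get
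\[
\ker\theta=\T^k.
\]

Near a smooth point of $\Delta$, take coordinates $(z_1,z')$ with $\Delta=\{z_1=0\}$. There $\N^k$ has a basis $e=v\,z_1^R$ over $\cO_S(*\Delta)$, where $v$ is a multivalued horizontal frame and $R$ is a constant matrix whose eigenvalues have real parts in $[0,1)$. The $\cO_S$-span of $e$ is independent of the choices: it is Deligne's canonical lattice \cite[II.5]{De}. Let $\mathcal L^k\subset\N^k$ consist of the sections lying in this lattice at all smooth points of $\Delta$. The idea of the next lemma goes back to Malgrange \cite{Ma}.

\begin{lem}\label{bounded}
$\theta(\cH^k)\subset\mathcal L^k$.
\end{lem}

\begin{proof}
Let $c$ be a section of $\cH^k$ near a smooth point of $\Delta$, and write $\theta(c)=e\,g$ with a meromorphic vector $g$. The complex $\Omega^\bullet_{Z/S}$ maps to the complex of $C^\infty$ forms modulo the ideal generated by the $d\Phi_a$ and $d\bar\Phi_a$, which consists of fine sheaves. So, for a small neighborhood $U$ of the point, there is a $C^\infty$ form $\omega$ on all of $\Phi^{-1}U$ which represents $c$ on the regular part of each fiber.

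For a dense set of pairs $(\vartheta,z')$, the ray $t(y)=(ye^{i\vartheta},z')$ avoids the subanalytic set $\Sigma_r$ for small $y>0$. Along such a ray, the entries of $z_1^Rg$ are periods of $\omega$ over horizontal families of homology classes in $Z_{t(y)}\cap\bar B_r$.

By Hardt's triviality theorem (see \cite{DM}), these classes are represented, for small $y$, by subanalytic families of cycles in a fixed compact set. Their volumes are bounded, by the Cauchy--Crofton formula and the uniform bound on the finite fibers of a relatively compact subanalytic family. So $z_1^Rg$ is bounded along the ray, and $g=o(|z_1|^{-1})$ there. The leading coefficient of a pole of $g$ would thus vanish for a dense set of $z'$. Hence $g$ is holomorphic.
\end{proof}

Near any point of $S$, the torsion-free coherent module $\N^k$ embeds into some $\cO_S(*\Delta)^{\mu}$. We may assume that $\Delta$ has finitely many irreducible components. On each component, the smooth points of $\Delta$ form a connected set, so the pole order of the canonical lattice is constant there. By Riemann's extension theorem in codimension two, $h^l\mathcal L^k\subset\cO_S^{\mu}$ for some $l$. Together with Lemma \ref{bounded}, this proves (3) and completes the proof of the Main Theorem. \qed

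\medskip\noindent{\bf B) Proof of Corollary \ref{cor2}.}
Take $\varepsilon_i\downarrow0$ and small polydiscs $S_i$ shrinking to $0$, and set $Z^i=\{|x|<\varepsilon_i\}\cap\Phi^{-1}S_i$. By transversality we may arrange three things. The map $Z^i\to S_i$ is a fiber bundle over $S_i\setminus\Delta$. Its fibers there retract by deformation onto their intersections with every closed ball of radius in $[\varepsilon_{i+1},\varepsilon_i)$. The inclusions $Z^{i+1}_t\subset Z^i_t$ are homotopy equivalences for $t\in S_{i+1}\setminus\Delta$.

In particular each $Z^i\to S_i$ is tame off $\Delta$. Since $C'=\emptyset$, the morphism \eqref{iota} is a quasi-isomorphism. So the corresponding sheaf $\M^k_i=\N^k_i$ is a regular meromorphic connection, whose rank is the $k$-th Betti number of the Milnor fiber. The restrictions $\M^k_i\to\M^k_{i+1}$ are isomorphisms off $\Delta$, hence everywhere on $S_{i+1}$, and they respect the canonical lattices. Therefore
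\[
H^k(\Omega^\bullet_{Z/S,0})[1/h]=\varinjlim_i(\M^k_i)_0=(\N^k_1)_0.
\]
This module is torsion-free, so the kernel of the localization map is the torsion of $H^k(\Omega^\bullet_{Z/S,0})$. By Lemma \ref{bounded}, applied to each $Z^i$, the image lies in the finitely generated module $\mathcal L^k_0$. \qed

\medskip\noindent{\bf C) Two counterexamples.}
The first is a variant of \cite[Remark 3.5]{BS}.

\begin{example}\label{ex1}
Let $Z=\{(x,y,w)\in\C^3\mid|w|<1\}$, $S=\C$, and
\[
f_0=x^4+y^4,\qquad f=x^4+y^4+wx^2y^2.
\]
On $\C^2$, large spheres are transversal to the fibers of $x^4+y^4$ over a given compact set. So $f_0$ is tame both on $\C^2$ and on $Z$. Integration in $w$ shows that the direct images from $Z$ equal those from $\C^2$. They are coherent by Corollary \ref{cor1}.

The vector field
\[
\partial_w-f_w\,\frac{\bar f_x\partial_x+\bar f_y\partial_y}{|f_x|^2+|f_y|^2}
\]
kills $f$, and its $(x,y)$-part is homogeneous of degree one in $(x,y)$. Integrating it over the radii of the disc gives a homeomorphism of $Z$ carrying $f$ to $f_0$. So $f$ is flat and tame. We show that $(\R^2f_*\Omega^\bullet_{Z/S})_0$ is not finitely generated.

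This stalk is computed by global forms on the Stein tubes $\{|f|<\varepsilon\}$. The circle acts on these tubes with weights $(1,1,0)$. All forms have weights at least $0$, and $f$ has weight $4$. If the stalk were finitely generated over $\cO_{S,0}$, each of its weight spaces would be finite-dimensional.

For $g$ holomorphic on the unit disc, put $\eta=g(w)(x\,dy-y\,dx)\wedge dw$. Then $d(f\eta)=\frac32df\wedge\eta$, so $f\eta$ is a relative cocycle of weight $6$. Suppose $f\eta=d\alpha+df\wedge\beta$, where we may take $\beta$ of weight $2$. Then $\zeta=\frac32\eta+d\beta$ satisfies $df\wedge\zeta=0$. Write
\[
\zeta=a\,dx\wedge dy+(b_1x+b_2y)\,dy\wedge dw+(b_3x+b_4y)\,dw\wedge dx
\]
with coefficients depending on $w$. In $df\wedge\zeta=0$, the coefficients of $x^4$, $y^4$ and $x^2y^2$ give $b_1=b_4=a=0$. The other two give $2b_2+wb_3=wb_2+2b_3=0$, so $\zeta=0$. Since $d\zeta=3g\,dx\wedge dy\wedge dw$, we get $g=0$. Thus the weight $6$ space is infinite-dimensional.
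\end{example}

\begin{example}\label{ex2}
Let $Z$ be the reduced image of the finite injective map
\[
(x,w,s)\longmapsto(x^2,\ x^3,\ x(w-s),\ w,\ s),\qquad|w|<1,
\]
and let $\Phi=(t,s)=(x^2,s):Z\to\C^2$. Topologically $\Phi$ is a finite map composed with the projection along the $w$-disc, so it is tame. The singular locus $\{x=0,\ w=s\}$ of $Z$ lies over $\Delta=\{t=0\}$, and $\T^0=0$.

A section of $\cH^0$ is independent of $w$, so it has the form $g_0(t,s)+xg_1(t,s)$. At smooth points of $Z$ we have $\Omega^1_{Z/S}=(\cO/x)\,dx\oplus\cO\,dw$. This forces $t$ to divide $g_1$. Hence $\cH^0=\cO_S\oplus\mathcal I\,x^3$, where $\mathcal I$ is the ideal of functions annihilating the section $d(x^3)$ of $\Phi_*\Omega^1_{Z/S}$.

This section vanishes at all smooth points of $Z$. At a singular point it is non-zero modulo the maximal ideal, as one sees by restricting to the cusp $\{w=s=\text{const}\}$, whose local ring is $\C\{x^2,x^3\}$. So the support of $\cO_S/\mathcal I$ is the closed disc $\{t=0,\ |s|\le1\}$. This set is not analytic, and $\cH^0=\cH^0/\T^0$ is not coherent.
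\end{example}

\end{document}
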